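\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sdp}{sdp}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of Improved ARV Rounding\\
Under Higher-order Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oveis Gharan and Trevisan proved that the Arora-Rao-Vazirani relaxation of
uniform sparsest cut can be rounded within a factor $O(\sqrt{\log k})$ when
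either the $k$-th Laplacian eigenvalue $\lambda_k$ or the order $k$ expansion
$\phi_k$ is sufficiently large compared with the value $\sdp$ of the
relaxation. We give a short proof, in which one counting argument handles both
hypotheses and neither dimension reduction nor low-diameter decompositions are
needed.

The proof also weakens the hypotheses. It suffices that
$\lambda_k\gtrsim\log^{1.5}k\cdot\sdp$, in place of $\log^{2.5}k\cdot\sdp$, or
that $\phi_k\gtrsim\log k\sqrt{\log n}\cdot\sdp$, without the former factor
$\log\log n$. The companion result on constant-factor rounding of Sherali-Adams
relaxations follows with the same savings.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an $r$-regular graph on $n$ vertices. For a nonempty
$S\subseteq V$ put
\[
\phi(S):=\frac{|E(S,\bar S)|}{r|S|},\qquad\text{and let}\qquad
\phi(G):=\min_{0<|S|\le n/2}\phi(S).
\]
Arora, Rao and Vazirani \cite{ARV09} approximate $\phi(G)$ within
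$O(\sqrt{\log n})$ by rounding a semidefinite program, the ARV relaxation.

One can do better on graphs that do not split into many poorly connected
pieces. Two parameters measure this. The first is $\lambda_k$, where
$0=\lambda_1\le\dots\le\lambda_n$ is the spectrum of the normalized Laplacian
$I-A/r$. The second is the order $k$ expansion
\[
\phi_k:=\min_{\text{disjoint nonempty }S_1,\dots,S_k}\ \max_i\phi(S_i).
\]
In time exponential in $k$, the Lasserre hierarchy gives near-optimal cuts if
$\lambda_k$ is a large multiple of $\phi(G)$ (Guruswami and Sinop \cite{GS13}),
or if sets of size $O(n/k)$ have expansion a large multiple of
$\sqrt{\log k\log n}\cdot\phi(G)$ (Arora, Ge and Sinop \cite{AGS13}).

Oveis Gharan and Trevisan \cite{OT13} obtained the ratio $O(\sqrt{\log k})$ in
polynomial time from the ARV relaxation itself. Writing $\sdp$ for its value,
they assume
\[
\lambda_k\gtrsim\log^{2.5}k\cdot\sdp\qquad\text{or}\qquad
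\phi_k\gtrsim\log k\sqrt{\log n}\log\log n\cdot\sdp .
\]
Rabani and Venkat \cite{RV17} later got the larger ratio $O(\sqrt k)$ assuming
only a constant gap between $\lambda_k$ and $\sdp$. We know of no proof of the
theorem of \cite{OT13} other than the original one.

\subsection{Our Results}

Throughout, $2\le k\le n$, logarithms are natural, and a \emph{cut} is a set
$S$ with $0<|S|\le n/2$.

\begin{theorem}\label{thm:main}
There is a universal constant $c_1$ for which the following holds. Given $k$
and a feasible ARV solution of cost $\sdp$ such that
\[
\lambda_k\ge c_1\log^{1.5}k\cdot\sdp\qquad\text{or}\qquad
\phi_k\ge c_1\log k\sqrt{\log n}\cdot\sdp,
\]
a randomized polynomial time algorithm finds, with high probability, a cut of
expansion $O(\sqrt{\log k})\cdot\sdp$.
\end{theorem}

\begin{theorem}\label{thm:mainsa}
There is a universal constant $c_2$ for which the following holds. Given a
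feasible solution of cost $\sdp$ to $2k$ rounds of Sherali-Adams over ARV such
that
\[
\lambda_k\ge c_2\log k\cdot\sdp\qquad\text{or}\qquad
\phi_k\ge c_2\sqrt{\log k\log n}\cdot\sdp,
\]
a randomized algorithm, running in time polynomial in the size of this input,
finds with high probability a cut of expansion $O(\sdp)$.
\end{theorem}

Optimal solutions have $\sdp\le\phi(G)$. Thus Theorem~\ref{thm:main} implies
Theorems 1.1 and 1.2 of \cite{OT13}, and Theorem~\ref{thm:mainsa} implies their
Theorem 1.3. In each case the hypothesis on $\lambda_k$ is relaxed by a factor
$\log k$ and the hypothesis on $\phi_k$ by a factor $\log\log n$. The latter
saving could also be had by inserting the embedding theorem of Chang, Naor and
Ren \cite{CNR24} into the original proof; we do not need that theorem.

\subsection{Structure Theorems and Improved Rounding}

We keep the plan of \cite{OT13}: show that $2k$ small balls cover most of the
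solution, and then round their centers. In \cite{OT13} the cover is built by
projecting to dimension $O(\log k)$, applying a padded or Lipschitz
decomposition theorem, merging the parts into groups of comparable size,
turning the groups into test functions or sets, and undoing the projection. The
$\phi_k$ case also needs the all-scales Euclidean embedding of \cite{ALN08}.

None of these steps appears below. Beyond textbook facts, we use only the
single-scale form of the ARV separation theorem (Theorem~\ref{thm:zero}). It is
a statement about metrics, with no graph in it, and \cite{OT13} relies on it as
well. Our structure theorem for $\lambda_k$ does not use even this.

\subsection{Techniques}

\subsubsection{The Structure Theorems}

We give each vertex a weight in $[0,1]$, so that the average weight is close to
$1$ but $2k$ mutually distant vertices weigh at most $k$ in total. A maximal
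separated set of vertices of weight above $1/2$ then has fewer than $2k$
points, and these are the centers.

For $\lambda_k$, the Gaussian kernel turns the vertices into unit vectors, with
distant vertices nearly orthogonal. The weight of a vertex is its squared
projection on a subspace of dimension less than $k$. For $\phi_k$, we take a
random partition in which distant vertices rarely meet. The weight of a vertex
is the probability that its part has expansion below $\phi_k$, and there are
fewer than $k$ such parts.

The individual tools are known. The Gaussian kernel is Schoenberg's
\cite{Sch38}, and Mendel and Naor \cite{MN04} used it to truncate Euclidean
metrics. The bound \eqref{eq:trace} is the trace inequality behind threshold
rank rounding \cite{GS11,GS13}; see also \cite{BRS11}. Our partition applies
min-hashing, or correlated sampling \cite{Bro97,KT02}, to Gaussians, and is a
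relative of the ball carving of \cite{CCGGP98}. The closest precedent for the
$\phi_k$ argument is \cite{AGS13}, which charges small sets to cut edges and
gets the factor $\sqrt{\log k\log n}$ from orthogonal separators \cite{CMM06}.

\subsubsection{The Rounding Schemes}

As in \cite{OT13}, we sweep the distance to a random subset of the centers in
the ARV case, and the distance to one center in a sampled metric in the
Sherali-Adams case. We analyze both by the same computation of an expectation,
with no well-spread sets or weighted separation lemma. The preliminary case of
a heavy ball goes back to Leighton and Rao \cite{LR99}.

\section{Preliminaries}

\subsection{Notation}

We may assume that $G$ is connected, since otherwise its smallest component is
a cut of expansion $0$. Hence $\lambda_k,\phi_k>0$. Metrics may vanish on
distinct points. We write $B(a,\rho):=\{v:d(a,v)\le\rho\}$ and
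$d(v,S):=\min_{u\in S}d(v,u)$. A set is \emph{$\delta$-separated} if any two of
its elements are at distance more than $\delta$. The \emph{energy} of a distance
function is
\[
\cE(d):=\frac1{rn}\sum_{\{u,v\}\in E}d(u,v).
\]
For $f:V\to\R$ let $d_f(u,v):=|f(u)-f(v)|$ and
$\sigma(f):=n^{-2}\sum_{u,v}d_f(u,v)$. Sums $\sum_{u,v}$ run over ordered pairs.

\subsection{SDP Relaxations}

A metric has \emph{negative type} if $d(u,v)=\norm{\bx_u-\bx_v}^2$ for some
vectors $\bx_v$. A feasible ARV solution is a negative type metric $d$ on $V$
with $\sum_{u,v}d(u,v)=n^2$. Its cost is $\sdp=\cE(d)$, which is positive by
connectivity. (Other normalizations change only the constants.)

For $2k$ rounds of Sherali-Adams we use the formulation of \cite{OT13}, in its
probabilistic form. The solution consists of an ARV solution $d$ and, for each
$R\subseteq V$ of size $\min(2k,n)$, an explicitly listed distribution over
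pairs $(b,D)$. Here $b:R\to\{0,1\}$ is a labeling, $D$ is a metric on $V$, and
\begin{equation}\label{eq:sa}
\E D=d,\qquad \sum_{u,v}D(u,v)=n^2,\qquad
D(a,a')=0\ \text{ for all }a,a'\in R\text{ with }b(a)=b(a').
\end{equation}

\subsection{Random zero sets}

The following result is Theorem 3.1 of Arora, Lee and Naor \cite{ALN08}, with
the constants renamed. It combines \cite{ARV09,Lee05,CGR05}. The construction
there, by random projection, pruning and reweighting, is a randomized
polynomial time procedure.

\begin{theorem}\label{thm:zero}
There is a universal $\gamma\in(0,1]$ with the following property. For every
$N\ge2$, every negative type metric $(X,d)$ with $1\le|X|\le N$, and every
$\Delta>0$, one can sample in polynomial time a nonempty set $Z\subseteq X$
such that
\[
\pr\Big[a\in Z\text{ and }d(a',Z)\ge\gamma\Delta/\sqrt{\log N}\Big]\ge\gamma
\qquad\text{whenever }d(a,a')\ge\Delta.
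\]
\end{theorem}

With $c_0:=\gamma^2$, this gives
\begin{equation}\label{eq:zero}
\E\,|d(a,Z)-d(a',Z)|\ge c_0\Delta/\sqrt{\log N}
\qquad\text{whenever }d(a,a')\ge\Delta.
\end{equation}

\section{Statement of Our Results}

\begin{theorem}[$\lambda_k$ Structure Theorem]\label{thm:lambda}
Let $d(u,v)=\norm{\bx_u-\bx_v}^2$ for arbitrary vectors $\bx_v$, and let
$\delta>0$. Some $2k$ balls of radius $\delta$ cover all the vertices except
for a fraction at most
\[
\frac{12\log k\cdot\cE(d)}{\delta\,\lambda_k}.
\]
\end{theorem}

\begin{theorem}[$\phi_k$ Structure Theorem]\label{thm:phi}
Let $d$ be a negative type metric on $V$, and let $\delta>0$. Some $2k$ balls
of radius $\delta$ cover all the vertices except for a fraction at most
\[
\frac{20\sqrt{\log k\log n}\cdot\cE(d)}{c_0\,\delta\,\phi_k}.
\]
\end{theorem}

\begin{theorem}[Rounding]\label{thm:round}
Suppose we are given either
\begin{enumerate}
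\item[(i)] an ARV solution $d$, in which case let
$\delta:=c_0/(32\sqrt{\log 2k})$, or
\item[(ii)] a solution to $2k$ rounds of Sherali-Adams with metric $d$, in
which case let $\delta:=1/32$.
\end{enumerate}
If there exist $2k$ balls of radius $\delta$ covering at least $4n/5$ vertices,
then an algorithm running in time polynomial in the input size finds, with high
probability, a cut of expansion at most $16\,\cE(d)/\delta$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:mainsa}]
By the structure theorems, the balls required in Theorem~\ref{thm:round} exist
as soon as
\[
\lambda_k\ge\frac{60\log k}{\delta}\cdot\sdp\qquad\text{or}\qquad
\phi_k\ge\frac{100\sqrt{\log k\log n}}{c_0\,\delta}\cdot\sdp .
\]
Now substitute $1/\delta=O(\sqrt{\log k})$ in case (i) and $1/\delta=32$ in
case (ii).
\end{proof}

\section{The Structure Theorems}

Both theorems come from the following observation.

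\begin{lemma}\label{lem:net}
Let $w:V\to[0,1]$ satisfy $\sum_{v\in C}w(v)\le k$ for every $\delta$-separated
set $C$ of size $2k$. Then some $2k$ balls of radius $\delta$ cover all but at
most $2\sum_v(1-w(v))$ vertices.
\end{lemma}

\begin{proof}
Take a maximal $\delta$-separated subset of $H:=\{v:w(v)>1/2\}$. By hypothesis
it has fewer than $2k$ points, and by maximality the balls of radius $\delta$
around them cover $H$. Each vertex outside $H$ has $2(1-w(v))\ge1$.
\end{proof}

\subsection{$\lambda_k$ structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Let $t:=3\log k/\delta$. The matrix $(e^{-t\,d(u,v)})_{u,v}$ is positive
semidefinite, because its entries are $\E\,e^{\mathrm i\sqrt{2t}\ip{g,\bx_u-\bx_v}}$
for a standard Gaussian vector $g$. So there are unit vectors $\psi_v$ with
\[
\ip{\psi_u,\psi_v}=e^{-t\,d(u,v)},\qquad\text{and hence}\qquad
\norm{\psi_u-\psi_v}^2\le2t\,d(u,v).
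\]
Let $f_1,\dots,f_n$ be orthonormal eigenvectors of the normalized Laplacian for
$\lambda_1,\dots,\lambda_n$, and expand $\psi_v=\sum_i f_i(v)y_i$, where
$y_i:=\sum_v f_i(v)\psi_v$. Let $W$ be the span of $y_1,\dots,y_{k-1}$, and let
$w(v)$ be the squared length of the projection of $\psi_v$ on $W$.

\medskip\noindent{\bf i) The weights are close to $1$.}
The squared distance from $\psi_v$ to $W$ is $1-w(v)$, and it is at most
$\norm{\sum_{i\ge k}f_i(v)y_i}^2$. Summing over $v$,
\begin{equation}\label{eq:trace}
\sum_v(1-w(v))\le\sum_{i\ge k}\norm{y_i}^2
\le\frac1{\lambda_k}\sum_i\lambda_i\norm{y_i}^2
=\frac1{r\lambda_k}\sum_{\{u,v\}\in E}\norm{\psi_u-\psi_v}^2
\le\frac{2tn\,\cE(d)}{\lambda_k}.
\end{equation}
The equality is the quadratic form of the Laplacian, applied to each coordinate
of $\psi$.

\medskip\noindent{\bf ii) Separated sets are light.}
Let $C$ be $\delta$-separated of size $2k$. The Gram matrix of
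$(\psi_v)_{v\in C}$ has unit diagonal and all other entries in $[0,k^{-3}]$.
Its largest eigenvalue is therefore at most $1+2k\cdot k^{-3}\le1+1/k$.
Equivalently, $\sum_{v\in C}\ip{z,\psi_v}^2\le1+1/k$ for every unit vector $z$.
Summing over an orthonormal basis of $W$ gives
\[
\sum_{v\in C}w(v)\le(k-1)(1+1/k)<k.
\]
By Lemma~\ref{lem:net}, at most $4tn\,\cE(d)/\lambda_k$ vertices are left
uncovered.
\end{proof}

\subsection{$\phi_k$ structure theorem}

We write $\cP(v)$ for the part containing $v$ in a partition $\cP$.

\begin{lemma}\label{lem:partition}
For every $F:V\to\R^m$ there is a random partition $\cP$ of $V$ such that, for
all $u,v\in V$,
\[
1-\ell\ \le\ \pr[\cP(u)=\cP(v)]\ \le\ e^{-\ell^2/8},
\qquad\text{where }\ell:=\norm{F(u)-F(v)}.
\]
\end{lemma}

\begin{proof}
Let $p_v$ be the density of the Gaussian $N(F(v),I)$, and let
$A_v:=\{(z,h):0<h<p_v(z)\}$ be the region under its graph, which has volume
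$1$. Draw an infinite sequence of independent uniform points from
$\bigcup_vA_v$. Label each $v$ by the first point that lies in $A_v$, and group
the vertices by label.

Two vertices $u,v$ share a label exactly when the first point in $A_u\cup A_v$
lies in $A_u\cap A_v$. This has probability $q/(2-q)$, which is between $2q-1$
and $q$, where
\[
q:=\vol(A_u\cap A_v)=\int\min(p_u,p_v)=\pr\big[\,|N(0,1)|\ge\ell/2\,\big].
\]
The last equality follows by splitting $\R^m$ along the bisector of $F(u)$ and
$F(v)$. The Gaussian density is at most $1/2$, so $q\ge1-\ell/2$, and the
Gaussian tail bound gives $q\le e^{-\ell^2/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Let $Z$ be given by Theorem~\ref{thm:zero} for $X=V$, $N=n$ and
$\Delta=\delta$, and let $s:=5\sqrt{\log k\log n}/(c_0\delta)$. As in
\cite{ALN08}, regard the random variable $F(v):=s\cdot d(v,Z)$ as a point of
the finite-dimensional Euclidean space with norm $(\E|\cdot|^2)^{1/2}$. The
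triangle inequality gives $\norm{F(u)-F(v)}\le s\,d(u,v)$. If $d(u,v)>\delta$,
then \eqref{eq:zero} gives $\norm{F(u)-F(v)}\ge5\sqrt{\log k}$. So the
partition of Lemma~\ref{lem:partition} satisfies
\[
\pr[\cP(u)\ne\cP(v)]\le s\,d(u,v)\ \text{ for all }u,v,\qquad
\pr[\cP(u)=\cP(v)]\le k^{-3}\ \text{ if }d(u,v)>\delta.
\]
Call a part $S$ \emph{sparse} if $\phi(S)<\phi_k$. By the definition of
$\phi_k$, a partition has at most $k-1$ sparse parts. Let
$w(v):=\pr[\cP(v)\text{ is sparse}]$.

\medskip\noindent{\bf i) The weights are close to $1$.}
A part that is not sparse has $|S|\le|E(S,\bar S)|/(r\phi_k)$. Therefore
\[
\sum_v(1-w(v))\le\frac1{r\phi_k}\,\E\sum_{S\in\cP}|E(S,\bar S)|
=\frac2{r\phi_k}\sum_{\{u,v\}\in E}\pr[\cP(u)\ne\cP(v)]
\le\frac{2sn\,\cE(d)}{\phi_k}.
\]

\noindent{\bf ii) Separated sets are light.}
Let $C$ be $\delta$-separated of size $2k$. Since $j\le1+\binom j2$ for every
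integer $j\ge0$, the number of points of $C$ in sparse parts is at most $k-1$
plus the number of pairs of $C$ that share a part. Taking expectations,
\[
\sum_{v\in C}w(v)\le k-1+\binom{2k}2k^{-3}\le k.
\]
By Lemma~\ref{lem:net}, at most $4sn\,\cE(d)/\phi_k$ vertices are left
uncovered.
\end{proof}

\begin{remark}
Theorem~\ref{thm:round} needs only the existence of the balls. The structure
theorems of \cite{OT13} also find the cover, and this can be recovered as
follows. If $2k$ balls of radius $\rho$ cover $m$ points of a finite metric
space, then the algorithm of \cite{CKMN01} finds $2k$ balls of radius $3\rho$
that cover at least $m$ points. Applied to the metric $\sqrt d$, it makes
Theorems~\ref{thm:lambda} and~\ref{thm:phi} constructive, with sets of
$d$-diameter at most $36\delta$.
\end{remark}

\section{The Rounding Algorithms}

We start with the usual sweep.

\begin{fact}\label{fact:sweep}
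Given $f:V\to\R$ with $\sigma(f)>0$, one can find in polynomial time a cut of
expansion at most $2\,\cE(d_f)/\sigma(f)$.
\end{fact}

\begin{proof}
Let $S_\tau$ be the smaller of $\{f\le\tau\}$ and $\{f>\tau\}$. Then
$\int|E(S_\tau,\bar S_\tau)|\,d\tau=rn\,\cE(d_f)$, while
$n^2\sigma(f)=\int2|S_\tau|(n-|S_\tau|)\,d\tau\le2n\int|S_\tau|\,d\tau$. So the
best nonempty $S_\tau$ has the stated expansion.
\end{proof}

\begin{proposition}\label{prop:round}
Let $d$ be an ARV solution and $0<\delta\le1/32$. Assume that some $2k$ balls
of radius $\delta$ cover at least $4n/5$ vertices. Assume also that, for any
nonempty $C\subseteq V$ with $|C|\le2k$, we can sample $f:V\to\R$ such that
\begin{enumerate}
\item[(a)] $\E\,d_f(u,v)\le d(u,v)$ for all $u,v\in V$, and $\sigma(f)\le1$
always;
\item[(b)] $\E\,d_f(a,a')\ge4\delta$ for all $a,a'\in C$ with $d(a,a')\ge1/8$.
\end{enumerate}
Then polynomial time and $O(\delta^{-1}\log n)$ samples suffice to find, with
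high probability, a cut of expansion at most $16\,\cE(d)/\delta$.
\end{proposition}

\begin{proof}
Suppose first that some ball $B$ of radius $1/4$ has at least $n/4$ vertices,
and let $g(v):=d(v,B)$. Averaging $d(u,v)\le g(u)+g(v)+1/2$ over all pairs
shows that $\sum_vg(v)\ge n/4$. As $g$ vanishes on $B$, we get
$\sigma(g)\ge2n^{-2}|B|\sum_vg(v)\ge1/8$. Also $d_g\le d$, so sweeping $g$
gives expansion at most $16\,\cE(d)$. From now on, assume there is no such
ball.

Choose $2k$ balls of radius $\delta$ greedily, each covering as many new
vertices as possible. Let $C$ be their set of centers and $T$ their union. When
$m$ vertices are covered, one of the balls in the hypothesis would add at least
$(4n/5-m)/(2k)$ more. Hence $|T|\ge(1-1/e)\cdot4n/5\ge n/2$. Sample $f$ for
this set $C$.

Every $u\in T$ is at distance more than $1/4$ from at least $n/4$ vertices
$v\in T$, so there are at least $n^2/8$ such ordered pairs. For each of them,
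pick $a,a'\in C$ within distance $\delta$ of $u,v$ respectively. Then
$d(a,a')\ge1/4-2\delta\ge1/8$, and by (a) and (b),
\[
\E\,d_f(u,v)\ge\E\,d_f(a,a')-d(u,a)-d(v,a')\ge2\delta.
\]
Thus $\E\,\sigma(f)\ge\delta/4$. Since $\E\,\cE(d_f)\le\cE(d)$, the random
variable
\[
Y:=\sigma(f)-\frac\delta8\cdot\frac{\cE(d_f)}{\cE(d)}
\]
has mean at least $\delta/8$. It never exceeds $1$, so $\pr[Y>0]\ge\delta/8$.
When $Y>0$, sweeping $f$ gives expansion at most $16\,\cE(d)/\delta$. We return
the best cut over $O(\delta^{-1}\log n)$ independent samples.
\end{proof}

It remains to supply $f$ for each relaxation.

\subsection{Rounding ARV}

\begin{proof}[Proof of Theorem~\ref{thm:round}(i)]
Sample $Z$ from Theorem~\ref{thm:zero} with $X=C$, $N=2k$ and $\Delta=1/8$, and
set $f(v):=d(v,Z)$ for all $v\in V$. Then $d_f\le d$, which gives (a).
Condition (b) is \eqref{eq:zero}, because $c_0/(8\sqrt{\log2k})=4\delta$. Now
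apply Proposition~\ref{prop:round}.
\end{proof}

\subsection{Rounding Sherali-Adams Relaxations}

\begin{proof}[Proof of Theorem~\ref{thm:round}(ii)]
Fix $R\supseteq C$ of size $\min(2k,n)$ and a vertex $a_0\in R$. Sample $(b,D)$
as in \eqref{eq:sa} and set $f(v):=D(a_0,v)$. Then $d_f\le D$, which gives (a).
For $a,a'\in C$, two of $a_0,a,a'$ have the same label and so are at
$D$-distance $0$. Whichever two they are, $d_f(a,a')=D(a,a')$. Hence
$\E\,d_f(a,a')=d(a,a')$, which gives (b) because $4\delta=1/8$. Now apply
Proposition~\ref{prop:round}.
\end{proof}

\end{document}
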